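\documentclass[reqno, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\MV}{\mathsf{MV}}
\newcommand{\LF}{\mathsf{LF}}
\newcommand{\lA}{\ell\mathsf{A}_1}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\RR}{R}
\DeclareMathOperator{\st}{st}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\seq}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Separability over an arbitrary base]{Separable MV-algebras and lattice-groups\\ over an arbitrary base}
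\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} Primary: 06D35. Secondary: 06F20, 18B50, 54F15.}
\keywords{MV-algebra, lattice-ordered Abelian group, separable algebra, decidable morphism, prime spectrum, finite covering}

\begin{document}

\begin{abstract}
Marra and Menni determined the separable algebras over the initial MV-algebra. We determine them over every MV-algebra or, equivalently, over every unital lattice-ordered Abelian group $G$. A morphism $G\to H$ is separable if, and only if, it induces a locally injective map of prime spectra and all its extensions of residue groups have torsion cokernel. We construct all such morphisms, and show that locally on the base they are finite products of epimorphisms. The decomposition into epimorphisms is global for all separable $H$ exactly when no subcontinuum of the maximal spectrum of $G$ has a connected finite covering of degree greater than one. We also prove that the functor taking an MV-algebra to its largest locally finite subalgebra preserves all coproducts, which settles a problem left open by Marra and Menni.
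\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In commutative algebra, separability is a property of an algebra over a base ring \cite{Ford}. Over a field, separable algebras decompose into finite separable field extensions. Over a general ring the structure theorem is local: the spectrum of a finitely presented separable algebra is unramified over the base, and so is locally a closed subscheme of an \'etale scheme \cite[18.4.7]{EGA}. Marra and Menni \cite[Theorem 10.1]{MM} found the MV-algebraic counterpart of the first statement: the separable algebras over the initial MV-algebra $\{0,1\}$ are the finite products of subalgebras of $[0,1]\cap\Q$. Our purpose is to remove the restriction on the base. The main result, Theorem~\ref{t:main}, describes all separable algebras over an arbitrary MV-algebra, with no finiteness or semisimplicity assumption. We work in the category $\lA$ of lattice-ordered Abelian groups with a strong unit, called \emph{lattice-groups} below, which is equivalent to the category $\MV$ of MV-algebras by Mundici's theorem \cite{Mundici86}. Appendix~\ref{a:mv} restates the results for MV-algebras.

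Fix a lattice-group $G$. By a \emph{$G$-algebra} we mean a morphism $f\colon G\to H$ of $\lA$. It is \emph{separable} if there is a morphism $H+_GH\to H'$, for some $H'$, that together with the codiagonal forms a product diagram
\[
H\xleftarrow{\ \nabla\ }H+_GH\longrightarrow H'.
\]
In other words, $f$ is a decidable morphism, in the sense of Carboni and Janelidze \cite{CJ}, of the extensive category $\lA^{\rm op}$. The case treated in \cite{MM} is $G=\Z$. Call $H$ \emph{rational} if it lies between a quotient of $G$ and the divisible hull of that quotient. We prove that each of the following conditions is equivalent to the separability of $H$.
\begin{itemize}
\item The map $\Spec H\to\Spec G$ is locally injective, and for each prime ideal $y$ of $H$ the composite $G\to H/y$ has torsion cokernel.
\item Locally on $\Spec G$, the algebra $H$ is a finite product of rational $G$-algebras.
\item The algebra $H$ lies between $G[Y]$ and its divisible hull, where $Y$ is a space immersed in $\Spec G$, and $G[Y]$ consists of the functions on $Y$ that are piecewise given by elements of $G$.
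\end{itemize}
Every immersion $Y$ occurs, and $Y$ is determined by $H$. We also describe the morphisms between separable algebras (Corollary~\ref{c:duality}). For $G=\Z$ the spectrum is a point, and one recovers the theorem of Marra and Menni, by a different proof.

The word `locally' cannot be dropped: the double covering of the circle gives a separable algebra that is neither decomposable nor rational. Theorem~\ref{t:global} shows that coverings are the only obstruction. The separable $G$-algebras are exactly the finite products of rational ones if, and only if, no subcontinuum of $\Max G$ has a connected finite covering of degree greater than one.

A further result concerns the functor $\RR\colon\MV\to\LF$ that takes an MV-algebra to its largest locally finite subalgebra. Marra and Menni introduced it with a view to an `arithmetic connected-component functor'. They left open whether it preserves finite coproducts, and announced that it does so on finitely presentable algebras \cite[end of Section 10]{MM}. Without using that announcement, we prove that $\RR$ preserves all set-indexed coproducts (Theorem~\ref{t:R}).

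Two ingredients have antecedents that should be pointed out. The description of epimorphisms in Section~\ref{s:epi} is essentially due to Anderson and Conrad \cite{AC}, and was carried over to MV-algebras by Dvure\v{c}enskij and Zahiri \cite{DZ}. The topological result of Section~\ref{s:cov} is related to Heath's theorem that a locally injective map of a continuum onto a tree-like continuum is a homeomorphism \cite{Heath}. Its proof borrows from Stallings \cite{Stallings} the idea of enlarging an immersion to a covering by completing partial bijections to permutations.

The paper is organised as follows. Section~\ref{s:spec} recalls what we need about spectra. In Section~\ref{s:sep} we give a sufficient condition for separability, and show that separable algebras are locally epic. Section~\ref{s:epi} identifies the epic algebras with the rational ones. In Section~\ref{s:imm} we construct the algebras $G[Y]$, and in Section~\ref{s:cov} we study when a locally injective map splits into injective pieces. Section~\ref{s:R} deals with the functor $\RR$. The structure theorems are assembled in Section~\ref{s:main}.

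\section{Spectra of lattice-groups}\label{s:spec}

In this section we fix notation and collect standard material, for which see \cite[Chapitre 10]{BKW}, \cite[Chapter 4]{Mundici11}, and \cite[Sections 8 and 9]{MM}.

Morphisms of lattice-groups preserve the unit $1$, and a \emph{subalgebra} is a sublattice subgroup containing $1$. The trivial lattice-group is allowed. Lattice-groups are torsion-free. The category $\lA$ is cocomplete and coextensive \cite[Proposition 5.6]{MM}, so that pushouts distribute over finite products. Its monomorphisms are the injective morphisms, and they are stable under pushout \cite[Lemma 6.1]{MM}.

An \emph{ideal} of $G$ is a convex sublattice subgroup. An ideal $x$ is \emph{prime} if the \emph{residue group} $G_x\coloneqq G/x$ is non-trivial and totally ordered. We write $g(x)$ for the image of $g\in G$ in $G_x$, and call it the \emph{value} of $g$ at $x$. The set $\Spec G$ of prime ideals is topologised by taking as closed sets the sets $\V(S)\coloneqq\{x\mid S\seq x\}$, for $S\seq G$. Thus an inequality $g\leq g'$ holds on a closed set, and an inequality $g<g'$ holds on an open set. Compact spaces are not assumed to be Hausdorff.

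\begin{enumerate}[(S1)]
\item The assignment $I\mapsto\V(I)$ is an anti-isomorphism from the lattice of ideals onto the lattice of closed sets. In particular, an element is determined by its values. For $Z=\V(I)$ we write $G|_Z\coloneqq G/I$; its spectrum is $Z$. The space $\Spec G$ is spectral, and its compact open sets are the complements of the sets $\V(g)$. By compactness of the patch topology, every cover of $\Spec G$ by sets of the form $\V(g)$ has a finite subcover.
\item (Chinese Remainder Theorem.) If $Z_1,\dots,Z_n$ are closed, and $g_1,\dots,g_n\in G$ satisfy $g_i=g_j$ on $Z_i\cap Z_j$, then some $g\in G$ equals $g_i$ on $Z_i$ for all $i$. Hence the \emph{Boolean} elements, whose values are all $0$ or $1$, correspond to the clopen sets, and finite product decompositions of $G$ correspond to finite clopen partitions of $\Spec G$. The quotient map $G\to G|_Z$ is a product projection exactly when $Z$ is open.
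\item The subspace $\Max G$ of maximal ideals is compact Hausdorff. Each prime $x$ is contained in a unique maximal ideal $\lambda x$, and $\lambda\colon\Spec G\to\Max G$ is a continuous retraction. Every open set containing $\lambda x$ contains $x$. A morphism $f\colon G\to H$ induces by inverse image a continuous map $f^*\colon\Spec H\to\Spec G$, which preserves maximality and hence commutes with $\lambda$. It also induces embeddings $G_{f^*y}\to H_y$, which we treat as inclusions.
\item The divisible hull $\Q G\coloneqq\Q\otimes_\Z G$ is a lattice-group. If $H$ is a subalgebra with $G\seq H\seq\Q G$, then $\Spec H\to\Spec G$ is a homeomorphism, and $G_x\seq H_x\seq\Q G_x$ at each point.
\end{enumerate}

The next two lemmas are also well known. The second is an instance of the local-to-global principle behind the sheaf representation in \cite{DP}.

\begin{lemma}\label{l:closed}
For every $f\colon G\to H$ the map $f^*$ is closed. It is surjective if $f$ is injective.
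\end{lemma}
\begin{proof}
Suppose first that $G\seq H$, and let $x\in\Spec G$. The set $T\coloneqq\{g\in G\mid g\geq0,\ g\notin x\}$ contains $1$, is closed under $\wedge$, and misses the ideal of $H$ generated by $x$. Let $y$ be maximal among the ideals of $H$ that contain $x$ and miss $T$. If $a\wedge b=0$ and $a,b\notin y$, then $y+\langle a\rangle$ and $y+\langle b\rangle$ both meet $T$. Hence so does their intersection, which is $y$ by distributivity. This is absurd, so $y$ is prime; and $y\cap G=x$.

For general $f$ and an ideal $J$ of $H$, apply this to $G/f^{-1}[J]\seq H/J$ to obtain $f^*[\V(J)]=\V(f^{-1}[J])$.
\end{proof}

\begin{lemma}\label{l:localglobal}
If $a\in\Q G$ satisfies $a(x)\in G_x$ for all $x\in\Spec G$, then $a\in G$.
\end{lemma}
\begin{proof}
The sets $\V(a-g)$, for $g\in G$, cover $\Spec\Q G=\Spec G$. By (S1) finitely many of them do, say those given by $g_1,\dots,g_n$. By (S2) the $g_i$ glue to an element of $G$ with the same values as $a$.
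\end{proof}

\section{Separable algebras are locally epic}\label{s:sep}

In this section and the next we fix a $G$-algebra $f\colon G\to H$, and write $p\colon Y\to X$ for the map $f^*\colon\Spec H\to\Spec G$. Morphisms of $G$-algebras are called \emph{$G$-morphisms}. For two $G$-morphisms $u,v\colon H\to M$, consider the closed set
\[
E(u,v)\coloneqq\{z\in\Spec M\mid (uh)(z)=(vh)(z)\text{ for all }h\in H\}.
\]

\begin{lemma}\label{l:equaliser}
The $G$-algebra $H$ is separable if, and only if, $E(u,v)$ is open for every $G$-algebra $M$ and all $G$-morphisms $u,v\colon H\to M$.
\end{lemma}
\begin{proof}
The codiagonal is the coequaliser of the injections $i_0,i_1\colon H\to H+_GH$, so it is the quotient map determined by the closed set $E(i_0,i_1)$. By (S2), $H$ is separable exactly when this set is open. Any pair $u,v$ induces a morphism $w\colon H+_GH\to M$, and $E(u,v)$ is the inverse image of $E(i_0,i_1)$ under $w^*$.
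\end{proof}

\begin{definition}\label{d:rational}
The $G$-algebra $H$ is \emph{rational} if the group $H/f[G]$ is torsion. It is \emph{residually rational} if $H_y/G_{py}$ is torsion for every $y\in Y$. In the latter case we regard $H_y$ as a subalgebra of $\Q G_{py}$.
\end{definition}

A map of spaces is \emph{locally injective} if each point of its domain has a neighbourhood on which the map is injective.

\begin{lemma}\label{l:sufficient}
If $H$ is residually rational and $p$ is locally injective, then $H$ is separable.
\end{lemma}
\begin{proof}
Let $u,v\colon H\to M$ be $G$-morphisms. If $z\in E(u,v)$ then $u^*z=v^*z$. Conversely, if $u^*z=v^*z=y$, then $u$ and $v$ induce morphisms $H_y\to M_z$ that agree on $G_{py}$. They are equal because $M_z$ is torsion-free. Thus $E(u,v)=\{z\mid u^*z=v^*z\}$.

Given $z\in E(u,v)$, choose an open neighbourhood $W$ of $u^*z$ on which $p$ is injective. Since $pu^*=pv^*$, the neighbourhood $(u^*)^{-1}[W]\cap(v^*)^{-1}[W]$ of $z$ is contained in $E(u,v)$. Lemma~\ref{l:equaliser} applies.
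\end{proof}

The converse rests on the following observation. In a separable algebra there are finitely many elements such that two $G$-morphisms are equal as soon as they are close on those elements.

\begin{prop}\label{p:locepi}
If $H$ is separable, there are finitely many closed sets $Y_i\seq Y$ whose interiors cover $Y$ and such that each $G\to H|_{Y_i}$ is an epimorphism.
\end{prop}
\begin{proof}
Let $e\in H+_GH$ be the Boolean element with $\V(e)=E(i_0,i_1)$. By (S1), it generates the same ideal as the elements $i_0h-i_1h$, for $h\in H$. Hence there are $h_1,\dots,h_m\in H$ and a positive integer $r$ with $e\leq r\bigvee_k|i_0h_k-i_1h_k|$. Replacing $h_k$ by $3rh_k$, we may assume
\begin{equation}\label{eq:gap}
3e\leq\bigvee_{k=1}^m|i_0h_k-i_1h_k|.
\end{equation}
For $\mathbf n=(n_1,\dots,n_m)\in\Z^m$, consider the closed set
\[
Y_{\mathbf n}\coloneqq\{y\in Y\mid |h_k(y)-n_k|\leq1\text{ for }k=1,\dots,m\}.
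\]
For each $y$ there is $\mathbf n$ with $n_k\leq h_k(y)<n_k+1$ for all $k$, because $1$ is a strong unit of the chain $H_y$. The inequalities defining $Y_{\mathbf n}$ are then strict at $y$, so $y$ is an interior point of $Y_{\mathbf n}$. By compactness, finitely many of these interiors cover $Y$.

Let $u,v\colon H\to M$ be $G$-morphisms that factor through $H|_{Y_{\mathbf n}}$, and let $w\colon H+_GH\to M$ be the induced morphism. We have $|uh_k-n_k|\leq1$ and $|vh_k-n_k|\leq1$, so \eqref{eq:gap} gives $3w(e)\leq2$. As $w(e)$ is Boolean, it is $0$. Therefore $w$ annihilates every $i_0h-i_1h$, that is, $u=v$.
\end{proof}

\section{Epimorphisms, and rational algebras}\label{s:epi}

To exploit Proposition~\ref{p:locepi} we need a description of epimorphisms in terms of spectra. The result, and the use of a lexicographic product in its proof, go back to \cite{AC}; see also \cite{DZ}. We prove the form that we require.

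\begin{lemma}\label{l:piecewise}
Let $H$ be residually rational, and let $h\in H$. There are an integer $n\geq1$, a finite closed cover $(Z_i)$ of $Y$, and elements $g_i\in G$, such that $nh=fg_i$ on $Z_i$.
\end{lemma}
\begin{proof}
The sets $\V(nh-fg)$, for $n\geq1$ and $g\in G$, cover $Y$. Choose a finite subcover by (S1), and pass to a common multiple of the integers that occur.
\end{proof}

\begin{prop}\label{p:epi}
The following are equivalent.
\begin{enumerate}[\textup{(}i\textup{)}]
\item The morphism $f$ is epic.
\item The algebra $H$ is residually rational, and $p$ is injective.
\item The algebra $H$ is rational.
\end{enumerate}
\end{prop}
\begin{proof}
(i)$\Rightarrow$(ii). Suppose $H_y/G_{py}$ is not torsion. Then there is a non-zero additive map $\delta\colon H_y\to\Q$ that vanishes on $G_{py}$. Order $H_y\times\Q$ lexicographically, with the first coordinate dominant, and take $(1,0)$ as its unit. The maps $a\mapsto(a,0)$ and $a\mapsto(a,\delta a)$ are additive, unital, and order-preserving maps between chains, hence morphisms. Composing them with $H\to H_y$ gives distinct morphisms that agree on $f[G]$, a contradiction. So $H$ is residually rational.

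If $py=py'=x$, the two $G$-morphisms $H\to H_y\seq\Q G_x$ and $H\to H_{y'}\seq\Q G_x$ are equal. Hence so are their kernels $y$ and $y'$.

(ii)$\Rightarrow$(iii). Given $h\in H$, take $n$, $Z_i$, $g_i$ as in Lemma~\ref{l:piecewise}. The sets $p[Z_i]$ are closed by Lemma~\ref{l:closed}. Since $p$ is injective, $p[Z_i]\cap p[Z_j]=p[Z_i\cap Z_j]$, and $g_i=g_j$ on this set. By (S2) some $g\in G$ equals $g_i$ on $p[Z_i]$ for all $i$. Then $nh=fg$.

(iii)$\Rightarrow$(i). This holds because lattice-groups are torsion-free.
\end{proof}

\section{Immersions, and their lattice-groups}\label{s:imm}

We now construct $G$-algebras from topological data over $X=\Spec G$.

\begin{definition}\label{d:immersion}
Let $Y$ be any topological space. A continuous map $p\colon Y\to X$ is an \emph{immersion} if there are closed sets $Y_1,\dots,Y_n\seq Y$, called \emph{charts}, whose interiors cover $Y$ and each of which is mapped by $p$ homeomorphically onto a closed subset of $X$.
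\end{definition}

Fix an immersion and its charts. For $g\in G$ write $gp$ for the function $y\mapsto g(py)$. For a closed set $Z\seq Y$, let
\[
G[Z]\seq\prod_{y\in Z}G_{py}
\]
consist of those $s$ for which $Z$ is a finite union of closed sets on each of which $s$ agrees with $gp$ for some $g\in G$. Under pointwise operations $G[Z]$ is a lattice-group; its unit is strong because each $s$ involves only finitely many elements of $G$. The map $g\mapsto gp$ makes it a $G$-algebra. The definition does not depend on the charts.

\begin{lemma}\label{l:extension}
Let $Z\seq Y$ be closed.
\begin{enumerate}
\item If $Z$ is contained in a chart, then $g\mapsto gp$ induces an isomorphism $G|_{p[Z]}\cong G[Z]$.
\item The restriction map $G[Y]\to G[Z]$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first item $p$ identifies $Z$ with a closed subset of $X$, and the assertion is (S2). For the second, let $s\in G[Z]$. By the first item, $s=gp$ on $Z\cap Y_1$ for some $g\in G$. Setting $s\coloneqq gp$ on $Y_1$ extends $s$ to an element of $G[Z\cup Y_1]$. Repeat with $Y_2,\dots,Y_n$.
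\end{proof}

\begin{prop}\label{p:realisation}
The map $\kappa\colon y\mapsto\{s\in G[Y]\mid s(y)=0\}$ is a homeomorphism $Y\to\Spec G[Y]$ over $X$. The residue group of $G[Y]$ at $\kappa y$ is $G_{py}$.
\end{prop}
\begin{proof}
Evaluation at $y$ is a surjective $G$-morphism $G[Y]\to G_{py}$. So $\kappa y$ is a prime ideal lying over $py$, with the stated residue group.

Let $J_i$ be the kernel of $G[Y]\to G[Y_i]$. By Lemma~\ref{l:extension} we have $G[Y]/J_i\cong G|_{p[Y_i]}$, so $\kappa$ maps $Y_i$ homeomorphically onto $\V(J_i)$. Since $\bigcap_iJ_i=0$, the finitely many closed sets $\V(J_i)$ cover $\Spec G[Y]$. Hence $\kappa$ is continuous, closed, and surjective.

Suppose $\kappa y=\kappa y'$ with $y\in Y_i$ and $y'\in Y_j$. Then $py=py'$. Let $g\in G$ vanish on the closed set $p[Y_i\cap Y_j]$. The function equal to $gp$ on $Y_i$ and to $0$ on $Y_j$ is well defined, and extends to some $s\in G[Y]$. From $s(y')=0$ we get $g(py)=s(y)=0$. As $g$ was arbitrary, $py\in p[Y_i\cap Y_j]$. Injectivity of $p$ on $Y_i$ gives $y\in Y_j$, and injectivity on $Y_j$ then gives $y=y'$.
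\end{proof}

\begin{prop}\label{p:between}
Let $H$ be a residually rational $G$-algebra such that $p\colon Y=\Spec H\to X$ is an immersion. Then $h\mapsto(h(y))_{y\in Y}$ identifies $H$ with a subalgebra of $\Q G[Y]$ that contains $G[Y]$.
\end{prop}
\begin{proof}
By (S1) this map embeds $H$ into the Cartesian product $\prod_y\Q G_{py}$. Its image lies in the divisible hull of $G[Y]$ by Lemma~\ref{l:piecewise}. It contains $G[Y]$ by (S2), applied in $H$.
\end{proof}

\section{Locally injective maps and finite coverings}\label{s:cov}

In this section we determine the compact Hausdorff spaces over which every locally injective map decomposes into injective ones. All maps are continuous, and $[n]$ is the discrete space $\{1,\dots,n\}$, for $n\geq0$.

A \emph{splitting} of a map $q\colon C\to K$ is a map $c\colon C\to[n]$ that is injective on each fibre of $q$. Equivalently, it is a finite partition of $C$ into clopen sets on which $q$ is injective. We say that $q$ \emph{splits over} $F\seq K$ if $q^{-1}[F]\to F$ has a splitting.

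\begin{lemma}\label{l:nbhd}
Let $q\colon C\to K$ be a locally injective map of compact Hausdorff spaces.
\begin{enumerate}
\item A splitting $c\colon q^{-1}[F]\to[n]$ over a closed set $F$ extends to a splitting $q^{-1}[N]\to[n]$ over a closed neighbourhood $N$ of $F$.
\item The fibres of $q$ are finite, and $q$ splits over a closed neighbourhood of each point.
\item If the fibre over $x$ has the least cardinality $k$ among all fibres, then $x$ has a closed neighbourhood $N$ such that $q^{-1}[N]\cong N\times[k]$ over $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
By normality, $c$ extends to a map $C'\to[n]$ on a closed neighbourhood $C'$ of $q^{-1}[F]$. Local injectivity makes the diagonal open in $C\times_KC$, so
\[
D\coloneqq\{(a,b)\in C'\times C'\mid a\neq b,\ qa=qb,\ ca=cb\}
\]
is compact. The images in $K$ of $D$ and of $C\setminus\operatorname{int}C'$ are compact and miss $F$. Any closed neighbourhood $N$ of $F$ that misses both satisfies the first item.

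Fibres are compact and discrete, hence finite. So the second item follows from the first. For the third, extend a bijection $q^{-1}[\{x\}]\to[k]$ to a splitting $c$ over a closed neighbourhood $N$. The map $(q,c)\colon q^{-1}[N]\to N\times[k]$ is injective, and is surjective by the minimality of $k$. By compactness it is a homeomorphism.
\end{proof}

A \emph{continuum} is a non-empty connected compact Hausdorff space. A \emph{covering of degree $n$} is a locally trivial bundle with fibre $[n]$.

\begin{definition}\label{d:monodromy}
A compact Hausdorff space is \emph{monodromy-free} if none of its subcontinua has a connected covering of finite degree greater than one.
\end{definition}

\begin{prop}\label{p:splitting}
A compact Hausdorff space $K$ is monodromy-free if, and only if, every locally injective map from a compact Hausdorff space to $K$ has a splitting.
\end{prop}
\begin{proof}
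A connected covering of degree $n>1$ of a subcontinuum, followed by the inclusion into $K$, is locally injective and has no splitting.

Conversely, let $K$ be monodromy-free, and suppose that a locally injective $q\colon C\to K$ with $C$ compact Hausdorff has no splitting. Consider the closed sets over which $q$ does not split. Any neighbourhood of the intersection of a chain of such sets contains a member of the chain, so by Lemma~\ref{l:nbhd}(1) the intersection is again such a set. By Zorn's Lemma there is a minimal one. Replacing $K$ by it, we may assume that $q$ splits over every proper closed subset of $K$. Then $K$ is a continuum, because $q$ splits over the empty set, and splittings over disjoint closed sets can be combined.

By Lemma~\ref{l:nbhd}(3) there are a closed set $N$ with non-empty interior and a homeomorphism $t\colon N\times[k]\to q^{-1}[N]$ over $N$. The closed set $F\coloneqq K\setminus\operatorname{int}N$ is proper, so there is a splitting $c\colon q^{-1}[F]\to[n]$. We may take $n>k$. For $x\in N\cap F$ the map $a\mapsto c(t(x,a))$ is an injection $[k]\to[n]$, and it is locally constant in $x$. Choose for each injection $[k]\to[n]$ a permutation of $[n]$ that extends it. This gives a locally constant family of permutations $\sigma_x$, for $x\in N\cap F$.

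Glue $N\times[n]$ to $F\times[n]$ by identifying $(x,a)$ in the former with $(x,\sigma_xa)$ in the latter, for $x\in N\cap F$. Call the result $\widetilde K$. Each point of $K$ has an open neighbourhood $O$ such that $\sigma$ is constant on $O\cap N\cap F$, and the part of $\widetilde K$ above $O$ is then isomorphic to $O\times[n]$. So $\widetilde K\to K$ is a covering of degree $n$. The map $t^{-1}$ on $q^{-1}[N]$ and the map $(q,c)$ on $q^{-1}[F]$ are compatible with the gluing. They define a continuous injection $C\to\widetilde K$ over $K$.

Since $K$ is connected, each non-empty clopen subset of $\widetilde K$ is a covering of $K$ of positive degree. Hence $\widetilde K$ is a finite disjoint union of connected coverings. These have degree one by hypothesis, so $\widetilde K\to K$ has a splitting. Its composite with $C\to\widetilde K$ is a splitting of $q$, a contradiction.
\end{proof}

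The next lemma lets us pass between prime and maximal spectra.

\begin{lemma}\label{l:transfer}
Let $G$ be a lattice-group, and set $X\coloneqq\Spec G$ and $K\coloneqq\Max G$.
\begin{enumerate}
\item Let $H$ be a $G$-algebra such that $p\colon\Spec H\to X$ is locally injective. If the restriction $q\colon\Max H\to K$ of $p$ splits over $F\seq K$, then $p$ splits over $\lambda^{-1}[F]$.
\item For every locally injective map $q\colon C\to K$ with $C$ compact Hausdorff, there is an immersion $Y\to X$ whose restriction over $K$ is isomorphic to $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, let $c$ split $q$ over $F$. Since $q\lambda=\lambda p$, the map $c\lambda$ is defined on $p^{-1}[\lambda^{-1}[F]]$. If $py=py'$ and $c\lambda y=c\lambda y'$, then $\lambda y=\lambda y'$. By (S3), an open neighbourhood of this point on which $p$ is injective contains both $y$ and $y'$. So $y=y'$.

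For the second, let $Y\to X$ be the pullback of $q$ along $\lambda$. Cover $C$ by the interiors of finitely many closed sets on which $q$ is injective, and hence a closed embedding. Their inverse images in $Y$ are charts, because closed embeddings are stable under pullback. The restriction over $K$ is $q$ because $\lambda$ is a retraction.
\end{proof}

\section{The functor \texorpdfstring{$\RR$}{R} preserves coproducts}\label{s:R}

A lattice-group is \emph{locally simplicial} if each of its finitely generated subalgebras has a finite unit interval or, equivalently, is isomorphic to some $\Z^r$ with the coordinatewise order. Every $G$ has a largest locally simplicial subalgebra $\RR G$, and $\RR$ is the coreflection onto the locally simplicial lattice-groups \cite[Corollary 10.6 and Appendix A]{MM}. In this section we show that it preserves coproducts.

\begin{lemma}\label{l:generators}
The group $\RR G$ is generated by those elements of $G$ that have the form $e/d$, where $e$ is Boolean and $d$ is $1$ or a prime power.
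\end{lemma}
\begin{proof}
Finitely many such elements generate a subalgebra whose members are constant on the pieces of one finite clopen partition of $\Spec G$, with values in one group $\frac1n\Z$. This subalgebra has a finite unit interval. So these elements lie in $\RR G$.

Conversely, an element of a subalgebra isomorphic to $\Z^r$ is a sum $\sum_jr_je_j$, with $r_j\in\Q$ and the $e_j$ pairwise disjoint Boolean elements. Each $r_je_j$ lies in $G$ by (S2). The set $\{a\in\Q\mid ae_j\in G\}$ is a subgroup of $\Q$ containing $\Z$, and is therefore generated by $1$ and the reciprocals of prime powers that it contains.
\end{proof}

\begin{lemma}\label{l:amalgam}
Let $d>1$ be a prime power, and let $(L_i)$ be a family of non-trivial totally ordered lattice-groups none of which contains $1/d$. Then there are morphisms $L_i\to L$ into a single lattice-group $L$ that does not contain $1/d$.
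\end{lemma}
\begin{proof}
By H\"older's Theorem, applied to the simple quotient of $\Q L_i$, there is a morphism $\st_i\colon\Q L_i\to\R$. Its kernel embeds into the vector space $W_i\coloneqq\Q L_i/\Q1$. Extend the order of this kernel to a total group order on $W_i$, by choosing a linear complement and ordering lexicographically. Fix a total order on the index set, and order $W\coloneqq\bigoplus_iW_i$ lexicographically. Finally order $\R\times W$ lexicographically, with $\R$ dominant, and take $(1,0)$ as its unit.

The map $u_i\colon L_i\to\R\times W$ given by $a\mapsto(\st_ia,\,a+\Q1)$ is additive and unital, and preserves strict positivity. So it is a morphism. Let $L$ be the subgroup generated by $(1,0)$ and the images of the $u_i$. It is a subalgebra because the order is total.

Suppose $(1/d,0)=(n,0)+\sum_iu_i(a_i)$, a finite sum over distinct indices, with $n\in\Z$. The second coordinates show that each $a_i$ is a rational number, and the first ones then give $1/d=n+\sum_ia_i$. If $d_i$ is the denominator of $a_i$ in lowest terms, then $1/d_i\in L_i$, and $d$ divides the least common multiple of the $d_i$. Being a prime power, $d$ divides some $d_i$. Thus $1/d\in L_i$, a contradiction.
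\end{proof}

We shall use the theorem of Marra and Menni that the Boolean algebra of Boolean elements of a coproduct is the coproduct of those of the summands \cite[Theorem 9.9]{MM}.

\begin{theorem}\label{t:R}
The functor $\RR$ preserves all set-indexed coproducts.
\end{theorem}
\begin{proof}
Let $S\coloneqq\coprod_iG_i$, with injections $\iota_i$, and let $T\coloneqq\coprod_i\RR G_i$, both computed in $\lA$. Coreflective subcategories are closed under colimits, so $T$ is locally simplicial and is also the coproduct in that subcategory. The canonical map $T\to S$ is injective. For finite families this follows from the stability of monomorphisms under pushout, and the general case follows by taking directed colimits. Thus $T\seq\RR S$. By Lemma~\ref{l:generators}, it remains to show that $e/d\in S$ implies $e/d\in T$, for $e$ Boolean and $d$ equal to $1$ or a prime power.

By the theorem just quoted, $e$ is a finite sum of pairwise disjoint elements of the form $e'=\bigwedge_i\iota_i(e_i)$, where $e_i\in G_i$ is Boolean and $e_i=1$ for all but finitely many $i$. Each $e'$ lies in $T$, which settles the case $d=1$. Moreover $e'/d=(e/d)\wedge e'$ lies in $S$. So we may assume that $d>1$ and $e=\bigwedge_i\iota_i(e_i)$.

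Suppose that $e_i/d\notin G_i$ for every $i$. By Lemma~\ref{l:localglobal}, each $G_i$ has a prime $x_i$ such that $e_i(x_i)=1$ and $1/d\notin G_i/x_i$. Lemma~\ref{l:amalgam} then provides a morphism $S\to L$ that sends $e$ to $1$, with $1/d\notin L$. This contradicts $e/d\in S$. Hence $e_i/d\in G_i$ for some $i$. This element lies in $\RR G_i$, and so $e/d=\iota_i(e_i/d)\wedge e\in T$.
\end{proof}

\section{Main results, and final remarks}\label{s:main}

For an ideal $I$ of $G$ and a $G$-algebra $H$, write $IH$ for the ideal of $H$ generated by the image of $I$.

\begin{theorem}\label{t:main}
Let $G$ be any lattice-group, let $H$ be any $G$-algebra, and let $p\colon\Spec H\to X=\Spec G$ be the induced map. The following are equivalent.
\begin{enumerate}[\textup{(}i\textup{)}]
\item The $G$-algebra $H$ is separable.
\item The map $p$ is locally injective, and $H$ is residually rational.
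\item For some immersion $Y\to X$, the $G$-algebra $H$ is isomorphic to a subalgebra of $\Q G[Y]$ that contains $G[Y]$.
\item There are finitely many closed sets $X_i\seq X$, whose interiors cover $X$, such that each $H|_{p^{-1}[X_i]}$ is a finite product of rational $G$-algebras.
\item There are finitely many ideals $I_i$ of $G$, with $\bigcap_iI_i=0$, such that each $H/I_iH$ is a finite product of rational $G$-algebras.
\item There is an injective morphism $G\to G'$ such that the $G'$-algebra $G'+_GH$ is a finite product of quotients of $G'$.
\end{enumerate}
The immersion in \textup{(iii)} is necessarily isomorphic to $p$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(iii). Take closed sets $Y_i\seq\Spec H$ as in Proposition~\ref{p:locepi}. By Proposition~\ref{p:epi}, $p$ is injective on $Y_i$ and $H|_{Y_i}$ is residually rational. Hence $H$ is residually rational. Since $p$ is closed (Lemma~\ref{l:closed}), it is an immersion with charts $Y_i$. Now apply Proposition~\ref{p:between}.

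(iii)$\Rightarrow$(ii). By Proposition~\ref{p:realisation} and (S4), $\Spec H\cong Y$ over $X$, and $H_y\seq\Q G_{py}$ for all $y$. Immersions are locally injective. This also proves the last assertion of the theorem.

(ii)$\Rightarrow$(iv). By Lemma~\ref{l:nbhd}(2) and compactness, there are finitely many closed sets $N_i\seq\Max G$, whose interiors cover $\Max G$, over which $\Max H\to\Max G$ splits. Put $X_i\coloneqq\lambda^{-1}[N_i]$. These sets are closed and their interiors cover $X$. By Lemma~\ref{l:transfer}(1), $p^{-1}[X_i]$ is a finite disjoint union of closed sets $Z$ on which $p$ is injective. Then $H|_{p^{-1}[X_i]}$ is the product of the algebras $H|_Z$, which are rational by Proposition~\ref{p:epi}.

(iv)$\Rightarrow$(v). Write $X_i=\V(I_i)$, and note that $p^{-1}[X_i]=\V(I_iH)$.

(v)$\Rightarrow$(vi). Put $D_i\coloneqq\Q(G/I_i)$ and $G'\coloneqq\prod_iD_i$. The map $G\to G'$ is injective. Write $H/I_iH=\prod_jH_{ij}$ with each $H_{ij}$ rational. Since $I_i$ vanishes in $D_i$, and pushouts distribute over finite products,
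\[
G'+_GH\cong\prod_i\bigl(D_i+_G(H/I_iH)\bigr)\cong\prod_{i,j}(D_i+_GH_{ij}).
\]
The pushout $D_i+_GH_{ij}$ is generated by the images of $D_i$ and $H_{ij}$. Each element of the second image has a positive multiple in the first. Since the first image is divisible and the pushout is torsion-free, the second image is contained in the first. So each factor is a quotient of $D_i$, and hence of $G'$.

(vi)$\Rightarrow$(i). The $G'$-algebra $H'\coloneqq G'+_GH$ is separable by Lemma~\ref{l:sufficient}. Let $u,v\colon H\to M$ be $G$-morphisms, and let $u',v'\colon H'\to M'\coloneqq G'+_GM$ be the induced $G'$-morphisms. The map $M\to M'$ is injective, being a pushout of $G\to G'$. By Lemma~\ref{l:closed}, the induced map $r\colon\Spec M'\to\Spec M$ is a closed surjection, and hence a quotient map. As $u'$ and $v'$ agree on $G'$, and each $M_{rz}\to M'_z$ is injective, we have $r^{-1}[E(u,v)]=E(u',v')$. This set is open by Lemma~\ref{l:equaliser}. So $E(u,v)$ is open, and $H$ is separable by the same lemma.
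\end{proof}

The morphisms out of a separable algebra can also be read from spectra. If $H'$ is a $G$-algebra and $y'\in\Spec H'$ lies over $x$, we regard both $H'_{y'}$ and $\Q G_x$ as subalgebras of $\Q H'_{y'}$.

\begin{corollary}\label{c:duality}
Let $H$ and $H'$ be $G$-algebras, with $H$ separable. Then $u\mapsto u^*$ is a bijection from the $G$-morphisms $H\to H'$ onto the continuous maps $\varphi\colon\Spec H'\to\Spec H$ over $\Spec G$ such that $H_{\varphi y'}\seq H'_{y'}$ for all $y'$.

In particular, $\Spec$ is a dual equivalence between the category of divisible separable $G$-algebras and the category of immersions into $\Spec G$, with continuous maps over $\Spec G$ as morphisms.
\end{corollary}
\begin{proof}
Given $u$, the induced map $H_{u^*y'}\to H'_{y'}$ fixes $G_x$, so by residual rationality it is an inclusion. Thus $(uh)(y')=h(u^*y')$, and $u$ is determined by $u^*$.

Conversely, let $\varphi$ be as stated, and let $h\in H$. Take $n$, $Z_i$, $g_i$ as in Lemma~\ref{l:piecewise}. By (S2), some $k\in H'$ agrees with the image of $g_i$ on $\varphi^{-1}[Z_i]$ for all $i$. The value of $k/n\in\Q H'$ at $y'$ is $h(\varphi y')\in H'_{y'}$, so $k/n\in H'$ by Lemma~\ref{l:localglobal}. Therefore the formula $(uh)(y')\coloneqq h(\varphi y')$ defines a $G$-morphism $u$, and $u^*=\varphi$.

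By Theorem~\ref{t:main} the divisible separable $G$-algebras are, up to isomorphism, the algebras $\Q G[Y]$. For them the condition on residue groups always holds.
\end{proof}

We can now say exactly over which bases the theorem of Marra and Menni holds in its original form.

\begin{theorem}\label{t:global}
For any lattice-group $G$ the following are equivalent.
\begin{enumerate}[\textup{(}i\textup{)}]
\item The separable $G$-algebras are precisely the finite products of rational $G$-algebras.
\item The space $\Max G$ is monodromy-free.
\end{enumerate}
\end{theorem}
\begin{proof}
By (S2) and Proposition~\ref{p:epi}, a $G$-algebra $H$ is a finite product of rational ones exactly when it is residually rational and $\Spec H\to\Spec G$ has a splitting. In particular, such products are always separable.

Assume (ii), and let $H$ be separable. By Theorem~\ref{t:main} and Proposition~\ref{p:splitting}, $H$ is residually rational and $\Max H\to\Max G$ has a splitting. So does $\Spec H\to\Spec G$, by Lemma~\ref{l:transfer}(1). This proves (i).

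Assume (i), and let $q\colon C\to\Max G$ be locally injective, with $C$ compact Hausdorff. Extend $q$ to an immersion $Y\to\Spec G$ by Lemma~\ref{l:transfer}(2). By Theorem~\ref{t:main}, $G[Y]$ is separable with spectrum $Y$. Hence $Y\to\Spec G$ has a splitting, and so does $q$. Proposition~\ref{p:splitting} gives (ii).
\end{proof}

Condition (ii) holds whenever $\Max G$ is totally disconnected. This includes every totally ordered $G$, and for $G=\Z$ it gives \cite[Theorem 10.1]{MM}. If $\Max G$ is a compact polyhedron, as it is when $G$ is finitely presentable, the condition says that $\Max G$ is a finite forest. Indeed, any other polyhedron contains a circle, whereas the subcontinua of a finite forest are finite trees or points.

We close with three examples that mark the limits of the results.

\begin{remark}
Let $G=H$ be the lattice-group of continuous real functions on the unit circle, and let $G\to H$ be induced by $z\mapsto z^2$. Let $I_1$ and $I_2$ consist of the functions vanishing on the closed upper and lower half-circles. Then $I_1\cap I_2=0$ and $H/I_iH\cong(G/I_i)^2$, so $H$ is separable. It is directly indecomposable because the circle is connected, and it is not rational because $z\mapsto z^2$ is not injective.
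\end{remark}

\begin{remark}
In Theorem~\ref{t:main}(ii), local injectivity cannot be tested on maximal spectra. Let $G$ be $\Z\times\Z$ ordered lexicographically, with unit $(1,0)$. Let $H\seq G\times G$ consist of the pairs whose entries have the same first coordinate, and embed $G$ diagonally. Then $H$ is residually rational and $\Max H$ is a point. But the kernels of the two projections $H\to G$ are distinct primes over $0$, and both belong to every neighbourhood of that point. So $H$ is not separable, although it is a subalgebra of the separable $G$-algebra $G\times G$.
\end{remark}

\begin{remark}
The algebra $\RR H$ is the union of the subalgebras of $H$ that are separable over $\Z$, since finitely generated locally simplicial lattice-groups are separable, and separable ones are locally simplicial. The corresponding construction over another base need not preserve coproducts. Let $G$ be as in the preceding remark, and let $H$ be the subgroup of the lexicographic product $\Q\times\R$ generated by $G$ and $(\frac12,\sqrt2)$. Its $G$-subalgebras are totally ordered, so by Theorem~\ref{t:global} the separable ones are rational. Hence the only one is $G$. On the other hand, for the quotient $G\to\Z$ the coproduct $H+_G\Z=\frac12\Z$ is separable over $G$, and is larger than $G+_G\Z=\Z$.
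\end{remark}

\appendix
\section{Separable algebras over an MV-algebra}\label{a:mv}

Mundici's equivalence $\Gamma\colon\lA\to\MV$ sends a lattice-group to its unit interval. It identifies ideals, quotients, and spectra on the two sides \cite{Mundici86}, \cite[Chapter 7]{CDM}, and it preserves and reflects separability. The divisible hull of $A=\Gamma G$ is $A^d\coloneqq\Gamma(\Q G)$; for instance, $\{0,1\}^d=[0,1]\cap\Q$. Call an $A$-algebra \emph{rational} if, for some ideal $I$ of $A$, it is isomorphic to a subalgebra of $(A/I)^d$ containing $A/I$. Theorems~\ref{t:main} and~\ref{t:global} then give the following.

\begin{theorem}
For any homomorphism $A\to B$ of MV-algebras the following are equivalent.
\begin{enumerate}[\textup{(}i\textup{)}]
\item The $A$-algebra $B$ is separable.
\item The map $\Spec B\to\Spec A$ is locally injective, and $B/y$ is a rational $A$-algebra for every prime ideal $y$ of $B$.
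\item There are finitely many ideals $I_i$ of $A$, with zero intersection, such that each $B/I_iB$ is a finite product of rational $A$-algebras.
\end{enumerate}
Moreover, every separable $A$-algebra is itself a finite product of rational $A$-algebras if, and only if, $\Max A$ is monodromy-free.
\end{theorem}

For example, the free MV-algebra on $n$ generators has maximal spectrum $[0,1]^n$, so the last property holds for it exactly when $n\leq1$.

Finally, locally simplicial lattice-groups correspond under $\Gamma$ to the full subcategory $\LF$ of locally finite MV-algebras, and Theorem~\ref{t:R} reads as follows.

\begin{theorem}
The coreflection $\RR\colon\MV\to\LF$ preserves all set-indexed coproducts. Equivalently, the left adjoint $\RR^{\rm op}\colon\MV^{\rm op}\to\LF^{\rm op}$ preserves all set-indexed products.
\end{theorem}

\end{document}
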